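\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Li}{Li}

\title{Artin's conjecture among almost primes,\\ uniformly in the number of prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $a$ be an integer other than $-1$ or a square. For fixed $\ell$, P\'eringuey showed under GRH that the moduli having $a$ as a generalized primitive root have a density among the $\ell$-almost primes.

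Under the same hypothesis we count the moduli $n\le x$ with exactly $k$ prime factors, uniformly in $k$. The answer is governed by an integer $R=R(a)$, which is a prime or the square of a Wieferich prime. If $R$ is prime, our asymptotic formula holds in the whole range $x/R^k\to\infty$. If $R$ is a square, it holds for $k\le(\log x)^{o(1)}$, and we prove that it fails in the whole range. For every $a$ we deduce a form of P\'eringuey's theorem with no restriction on $\ell$. For fixed $\ell$ we also obtain the full polynomial main term, with an error of Hooley's quality.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix an integer $a$ that is not $-1$ and not a square. Artin's conjecture predicts that $a$ generates $(\Z/p\Z)^*$ for a positive proportion of the primes $p$. Hooley \cite{Ho} deduced this from the Riemann hypothesis for Dedekind zeta functions (GRH). He found that the number of such $p\le x$ is $C_1(a)x/\log x+O(x\log\log x/\log^2x)$, with $C_1(a)>0$.

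For a composite modulus $n$, the largest possible order is Carmichael's $\lambda(n)$. When $(a,n)=1$ and $\ord_n(a)=\lambda(n)$, one calls $a$ a generalized primitive root modulo $n$. We shall say that $n$ is \emph{good}. Li \cite{Li} showed that the good integers have lower density $0$. Li and Pomerance \cite{LP} showed under GRH that their upper density is positive, unless $a$ is a perfect power or $-1$ or $\pm2$ times a square.

The closest work to ours is that of P\'eringuey \cite{Pe}. Let $\cN_{a,\ell}(x)$ count the good $n\le x$ with $\Omega(n)\le\ell$. He proved under GRH that, for \emph{fixed} $\ell$,
\begin{equation}\label{per}
\cN_{a,\ell}(x)\sim C_\ell(a)\frac{x(\log\log x)^{\ell-1}}{(\ell-1)!\log x},
\end{equation}
with an explicit constant $C_\ell(a)$. This is the analogue of Landau's theorem. For unrestricted integers with $k$ prime factors, Landau's theorem was extended to $k\le(2-\eta)\log\log x$ by Sathe and Selberg \cite{Se}, and to the whole range $x/2^k\to\infty$ by Nicolas \cite{Ni} and Balazard, Delange and Nicolas \cite{BDN}. We carry out the corresponding extension for
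\[N_a(x,k)=\#\{n\le x:\ n\text{ good},\ \Omega(n)=k\}.\]
Proofs of GRH were released in December 2026 \cite{ERH1,ERH2}. We have not checked them, so we keep the hypothesis in our statements. Granting either one, all our results are unconditional.

\medskip
The letters $p,q,w$ denote primes, and $\nu_q$ is the $q$-adic valuation. Implied constants may depend on $a$, as may the small constant $c>0$, whose value can change. Write $a=a_1a_2^2$ with $a_1$ squarefree. Let $h$ be the largest integer such that $a$ is an $h$-th power; it is odd. For $(n,a)=1$ and $v=\nu_q(\lambda(n))$, define the \emph{height}
\[H_q(n)=2v\quad\text{if }\nu_q(\ord_n(a))=v,\qquad H_q(n)=2v-1\quad\text{otherwise}.\]

Call $q$ \emph{rigid} if $q\mid h$, or if $q=2$ and $a_1\in\{-1,\pm2\}$. Otherwise call it \emph{free}. Call $n$ \emph{admissible} if $(n,a)=(\lambda(n),h)=1$, and moreover $4\nmid\lambda(n)$ when $a_1=-1$, and $8\nmid\lambda(n)$ when $a_1=\pm2$. The admissible primes have density
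\[\delta=\delta_2\prod_{q\mid h}\frac{q-2}{q-1},\]
where $\delta_2=\frac12$ if $a_1=-1$, $\delta_2=\frac34$ if $a_1=\pm2$, and $\delta_2=1$ otherwise.

Let $\cQ$ be the set of free admissible primes. We call $q\in\cQ$ a \emph{Wieferich prime} if $q$ is odd and $a^{q-1}\equiv1\pmod{q^2}$, or if $q=2$ and $a\equiv\pm1\pmod 8$. Put $R_q=q^2$ for Wieferich primes and $R_q=q$ for the other $q\in\cQ$. These integers are distinct. Define $R$ and $q_0$ by
\[R=\min_{q\in\cQ}R_q=R_{q_0}.\]

\begin{thm}[GRH]\label{main}
Let $k\ge1$, and suppose that $y=x/R^k$ is large enough in terms of $a$. Put
\[L=\log\log y,\qquad t=\min(k,\lceil\delta RL\rceil),\qquad r=\min\Big(\frac k{\delta L},R\Big).\]
If $R$ is prime, put $\Delta=0$. If $R$ is a square, assume $k\le(\log y)^{1/3}$ and put $\Delta=(\log k)/L$. Then
\[N_a(x,k)=\delta R\,\gamma_t\,\Phi(r,t)\frac{y}{\log y}\sum_{j=0}^{k-1}\frac{(\delta RL)^j}{j!}\Big(1+O\big((\log L)^{-c}+\Delta\big)\Big),\]
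where:
\begin{enumerate}
\item $\gamma_t=\delta^{-t}C_t(a)$;
\item $\displaystyle\Phi(r,t)=\frac{1-r/R}{\Gamma(1+\delta r)}\prod_q\Big(1-\frac1q\Big)^{\delta r}\sum_{\nu\ge0}u_q(\nu)\Big(\frac rq\Big)^\nu$, extended by continuity to $r=R$;
\item $u_q(\nu)=U_q(t,H_q(q^\nu))/U_q(t,0)$ if $q^\nu$ is admissible, and $u_q(\nu)=0$ otherwise;
\item $U_q=1$ for rigid $q$, while for free $q$
\begin{gather*}
U_q(t,s)=\mathbf 1_{2\mid s}+\sum_{i>s}(-1)^i\big(1-e^{-tT_q(i)}\big),\\
T_q(2v-1)=\frac1{\varphi(q^v)},\qquad T_q(2v)=\frac1{\varphi(q^v)}-\frac{\theta_q}{q^v};
\end{gather*}
\item $\theta_q=1/q$ for odd $q$, and $\displaystyle\theta_2=\frac12+\frac12\prod_{p\mid a_1,\ p>2}\frac{-\mathbf 1_{p\mid h}}{p-2}$.
\end{enumerate}
\end{thm}

Wieferich primes enter for the following reason. An integer with very many prime factors usually owes most of them to one power $q^\nu$. If $q$ is a Wieferich prime, a good multiple of $q^\nu$ must also contain a prime congruent to $1$ modulo $q^{\nu-2}$. Each factor $q$ then costs $q^2$. Our second result describes the limits of Theorem \ref{main}.

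\begin{thm}\label{sharp}
For fixed $y$, the number $N_a(yR^k,k)$ is bounded in $k$, and it is $0$ if $y$ is small enough. If $R$ is a square, then for every fixed $y$ it is $0$ for infinitely many $k$.
\end{thm}

So the range in Theorem \ref{main} is complete when $R$ is prime. When $R$ is a square, we have an asymptotic formula for $k\le(\log x)^{o(1)}$, and the formula is false in the whole range. We do not settle the intermediate range for these bases. Our method would need the reciprocal sum of the primes $p\equiv1\pmod{q_0^\nu}$ below $q_0^{2\nu}$, which GRH is not known to determine.

For the function studied in \cite{Pe}, no restriction on $a$ or $\ell$ is needed.

\begin{thm}[GRH]\label{atmost}
Put $L=\log\log x$ and $t=\min(\ell,\lceil\delta L\rceil)$. Uniformly for all $\ell\ge1$,
\[\cN_{a,\ell}(x)=\delta\gamma_t\,G\Big(\frac t{\delta L}\Big)\frac x{\log x}\sum_{j=0}^{\ell-1}\frac{(\delta L)^j}{j!}\Big(1+O\big((\log L)^{-c}\big)\Big),\]
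where
\[G(r)=\frac1{\Gamma(1+\delta r)}\prod_q\Big(1-\frac1q\Big)^{\delta r}\sum_{\substack{\nu\ge0\\ q^\nu\ \mathrm{admissible}}}\Big(\frac rq\Big)^\nu.\]
\end{thm}

In particular \eqref{per} holds whenever $\ell=o(\log\log x)$. This range is sharp. For $\ell\sim r\delta L$ with $0<r<1$, the ratio of the two sides of \eqref{per} tends to $G(r)/(1-r)$, a non-constant analytic function of $r$. For fixed $\ell$ we can be much more precise.

\begin{thm}[GRH]\label{fixed}
For each $\ell\ge1$ there is a polynomial $P_{a,\ell}$ of degree $\ell-1$, with leading coefficient $C_\ell(a)/(\ell-1)!$, such that
\[\cN_{a,\ell}(x)=\frac x{\log x}P_{a,\ell}(\log\log x)+O_\ell\Big(\frac{x(\log\log x)^\ell}{\log^2x}\Big).\]
\end{thm}

Here are some values of the parameters. Note that $R=2$ whenever $a\equiv\pm3\pmod8$.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$a$&2&3&5&7&8&10&17\\\hline
$\delta$&$3/4$&1&1&1&$3/8$&1&1\\
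$R$&3&2&2&3&5&7&4\\\hline
\end{tabular}
\end{center}
For example, $N_{10}(x,k)=y(\log y)^{6+o(1)}$ when $y=x/7^k\to\infty$ and $k\ge7\log\log y$. We also show in Proposition \ref{const} that $C_\ell(a)=\delta^\ell(\log\log\ell)^{O(1)}$. This accounts for the decay of $C_\ell(2)$ observed numerically in \cite{Pe}.

\medskip
Section \ref{s2} describes the good integers and proves Theorem \ref{sharp}. Section \ref{s3} sets up a probabilistic model for the heights, and Section \ref{s4} collects the consequences of GRH. In Section \ref{s5} we show that almost primes with no small factor follow the model. Section \ref{s6} restores the small factors, and Section \ref{s7} sums over them. The last section proves Theorems \ref{atmost} and \ref{fixed}.

\section{Characterization of the good moduli}\label{s2}

The first part of the next lemma restates the criterion of \cite[Lemma 2]{Pe} in terms of heights.

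\begin{lem}\label{height}
All moduli below are prime to $a$.
\begin{enumerate}
\item[(i)] An integer $n$ is good if and only if every $H_q(n)$ is even. If $(m,n)=1$, then $H_q(mn)=\max(H_q(m),H_q(n))$.
\item[(ii)] For $q\ne p$ and $\nu\ge1$ we have $H_q(p^\nu)=H_q(p)$. This is odd exactly when $q\mid p-1$ and $a$ is a $q$-th power modulo $p$.
\item[(iii)] Good integers are admissible. An integer is admissible if and only if its prime power divisors are. If $q\in\cQ$, all powers of $q$ are admissible. Otherwise $q^4$ is not.
\item[(iv)] Let $q\in\cQ$, $\nu\ge4$ and $v=\nu_q(\lambda(q^\nu))\in\{\nu-1,\nu-2\}$. Then $H_q(q^\nu)$ is $2v-1$ if $q$ is a Wieferich prime, and $2v$ otherwise. In the first case, every good $n$ with $\nu_q(n)=\nu$ has a prime factor $p\equiv1\pmod{q^v}$ with $H_q(p)$ even.
\end{enumerate}
\end{lem}

\begin{proof}
For a product of coprime moduli, both $\lambda$ and the order are least common multiples. This gives (i). Passing from $p$ to $p^\nu$ multiplies both by powers of $p$, and $(\Z/p\Z)^*$ is cyclic. This gives (ii).

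If $q\mid(h,\lambda(n))$, then $a^{\lambda(n)/q}\equiv1\pmod n$. The same holds with $q=2$ if $a_1=-1$ and $4\mid\lambda(n)$. If $a_1=\pm2$ and $8\mid\lambda(n)$, then $n$ is odd, and the $p\mid n$ with $\nu_2(p-1)$ maximal are $1$ modulo $8$. As $a$ is a square modulo these primes, $H_2(n)$ is odd. So good integers are admissible. The rest of (iii) follows from the values of $\lambda(q^\nu)$.

In (iv), the $q$-part of $a$ has maximal order exactly when $\nu_q(a^{q-1}-1)=1$ for odd $q$, and when $\nu_2(a^2-1)=3$ for $q=2$. The last claim follows from (i) and (ii).
\end{proof}

Let $\cW$ be the set of Wieferich primes $w\le R$, and let $n$ be good. To each $w\in\cW$ with $w^{\nu_w(n)-2}>R$, attach a prime factor of $n$ that is $1$ modulo $w^{\nu_w(n)-2}$. Grouping the $w$ attached to the same prime, we can write
\[n=d\,p_1\cdots p_s\,m,\qquad p_i=1+n_iM_i,\qquad s\le|\cW|.\]
Here $d$ is the part of $n$ made of primes $\le R$, and $M_i$ is the product of the $w^{\nu_w(n)-2}$ in the $i$-th group. Primes $q\le R$ outside $\cQ$ have bounded exponent, and $R_{q_0}=R$. Therefore
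\begin{equation}\label{shape}
\frac n{R^{\Omega(n)}}\asymp n_1\cdots n_s\,\frac m{R^{\Omega(m)}}\prod_{w\in\cW\setminus\{q_0\}}\Big(\frac{R_w}R\Big)^{\nu_w(n)}.
\end{equation}
Each $R_w$ in this product, and each prime factor of $m$, is at least $R+1$. Given $\Omega(n)=k$, the integer $n$ is determined by the following \emph{data}: the exponents $\nu_q(d)$ for $q\ne q_0$, the grouping, the $n_i$, and $m$.

\begin{proof}[Proof of Theorem \ref{sharp}]
The right side of \eqref{shape} is at least $1$, and it is $O(y)$ for only finitely many data. This proves the first assertion.

Let $R=q_0^2$, and let $n\le yR^k$ be good with $\Omega(n)=k$ large. Then $\nu_{q_0}(n)=k-O_y(1)$. So one of the $p_i$ has the form $1+bq_0^{k-J}$ with $1\le b\le b_0$, where $J$ and $b_0$ depend only on $a$ and $y$. Take $k$ such that $k-J-1$ is a positive multiple of $\varphi(1+bq_0)$ for every $b\le b_0$. Then $1+bq_0$ is a proper divisor of $1+bq_0^{k-J}$, so no such $n$ exists.
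\end{proof}

\begin{prop}\label{rankin}
There is a constant $A\ge2R$ such that, for large $y$ and all $k$, only $O(y/\log^2y)$ good integers $n\le yR^k$ satisfy $\Omega(n)=k$ and $k-\nu_{q_0}(n)>A\log\log y$.
\end{prop}

\begin{proof}
Put $\sigma=1+1/\log y$ and $\rho=1+1/(2R)$, so that $\rho R<R+1$. We apply Rankin's method to the data. By \eqref{shape}, the number in question is
\[\ll y^\sigma\rho^{-A\log\log y}\zeta(\sigma)^{|\cW|}\prod_{w\in\cW\setminus\{q_0\}}\Big(1-\rho\frac{R^\sigma}{R_w^\sigma}\Big)^{-1}\prod_{p>R}\Big(1-\rho\frac{R^\sigma}{p^\sigma}\Big)^{-1}.\]
This is $\ll y(\log y)^{O(1)-A\log\rho}$, and we take $A$ large.
\end{proof}

\section{A probabilistic model explaining the terms $\gamma_t$ and $U_q$}\label{s3}

We describe densities by Haar measure, as in \cite{LMS}. Let $\omega=(\omega_q)$ be uniformly distributed in $\prod_q\Z_q^*$, and put $v_q=\nu_q(\omega_q-1)$. For odd $q$, let $e_q\in\{0,1\}$ be independent of each other and of $\omega$, with $\PP(e_q=1)=(h,q)/q$. Put $e_2=(1+\chi(\omega))/2$, where $\chi$ is the quadratic character of $\Q(\sqrt a)$. The variables
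\[Y_q=\max(0,2v_q-e_q)\]
model the heights of a random prime. Let $Y_q^{[j]}$ be the maximum of $Y_q$ over $j$ independent copies of this construction.

We \emph{define} $C_j(a)$ as the probability that all the $Y_q^{[j]}$ are even. Theorem \ref{fixed} will show that this is the constant in \eqref{per}. Hooley's constant is $C_1(a)$, and clearly $C_j(a)\ge C_1(a)^j>0$.

Call $\omega$ admissible if $v_q=0$ for $q\mid h$, and moreover $v_2\le1$ when $a_1=-1$, and $v_2\le2$ when $a_1=\pm2$. This event has probability $\delta$. One inadmissible copy makes $Y^{[j]}_q$ odd for some rigid $q$. So $\gamma_j$ is the probability that all $Y_q^{[j]}$ are even, given that all copies are admissible. \emph{Unless we say otherwise, the copies are conditioned to be admissible.}

The $\omega_q$ remain independent. For free $q$ we have
\[\PP(Y_q\ge i)=T_q(i)\qquad(i\ge1,\text{ with }i\ge5\text{ if }q=2).\]
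Indeed $\PP(v_q=v)=q^{-v}$ for $v\ge1$. If $v_2\ge3$, then $\chi(\omega)$ is the product of the symbols $(\omega_p/p)$ over the odd $p\mid a_1$, and each has mean $-\mathbf 1_{p\mid h}/(p-2)$. For free $q$ we also note that
\[0\le\theta_q\le\tfrac23,\qquad q^{-v}\le T_q(2v)\le T_q(2v-1)\le2q^{-v}.\]

For rigid $q$, put $\bar H_q=0$ if $q$ is odd, $\bar H_2=2$ if $a_1=-1$, and $\bar H_2=4$ if $a_1=\pm2$. Then $Y_q\le\bar H_q$, with equality with probability at least $1/3$. Also $H_q(n)\le\bar H_q$ for admissible $n$.

Given $t\ge1$, let $V_q\ge0$ be independent integer variables. For free $q$ they satisfy $\PP(V_q\ge i)=1-e^{-tT_q(i)}$ for $i\ge1$, and for rigid $q$ we put $V_q=\bar H_q$. Then
\[U_q(t,s)=\PP\big(\max(s,V_q)\text{ is even}\big),\]
provided that $s\le\bar H_q$ when $q$ is rigid. Series of the type $1-U_q(t,0)$ go back to the work of Li and Pomerance on unrestricted moduli; see \cite{LPs}.

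\begin{lem}\label{U}
Let $q$ be free and $v\ge1$.
\begin{enumerate}
\item[(i)] $U_q(t,s)\ge1-\theta_q$ for even $s$, and $U_q(t,2v)=1+O(t/q^v)$.
\item[(ii)] $U_q(t,2v-1)\asymp\min(1,t/q^v)$, and $U_q(t,2v-1)=(1-\theta_q)t/\varphi(q^v)+O(t^2/q^{2v})$.
\item[(iii)] $|U_q(t,s)-U_q(t,0)|\le e^{-t/q^v}$ for $s\le2v$.
\end{enumerate}
\end{lem}

\begin{proof}
By convexity,
\[\PP(V_q=2v-1)=e^{-t/\varphi(q^v)}\big(e^{\theta_qt/q^v}-1\big)\le\theta_q\,\PP(V_q\in\{2v-1,2v\}).\]
This gives the first claim of (i). It also puts $U_q(t,2v-1)/\PP(V_q\ge2v-1)$ in $[1-\theta_q,1]$, which gives the first claim of (ii). For the second claims, expand the exponentials in the definition of $U_q$, and use $T_q(2v)-T_q(2v+1)=(1-\theta_q)q^{-v}$. The difference in (iii) is at most $\PP(V_q<2v)$.
\end{proof}

Let $q^\nu$ be admissible. Then $u_q(\nu)=1$ if $\nu\le1$, and (iii) gives $u_q(\nu)-1\ll(q^{\nu-1}/t)^{1/4}$ if $\nu\ge2$. Hence, when $q^{3/4}\ge1.1\,r$,
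\begin{equation}\label{local}
\sum_{\nu\ge0}u_q(\nu)\Big(\frac rq\Big)^\nu=\sum_{q^\nu\text{ admissible}}\Big(\frac rq\Big)^\nu+O\big(r^2t^{-1/4}q^{-7/4}\big).
\end{equation}

The next estimate lets us discard the large $q$, even when $t$ is much larger than the cut-off.

\begin{lem}\label{tail}
For $t\ge1$ and $z\ge2$,
\[\sum_{q>z}\sum_{v\ge1}\frac t{q^{v+1}}e^{-t/(2q^v)}\ll\frac1{\log z}+(\log2t)e^{-c\sqrt{\log z}}.\]
\end{lem}

\begin{proof}
Put $f(s)=se^{-s/2}$ and $\psi(\xi)=\sum_{v\ge1}f(t/\xi^v)$. For $\xi\ge2$ we have $\psi(\xi)\ll1$ and $\xi\psi'(\xi)\ll\log2t$. By the prime number theorem, $\sum_{q>z}\psi(q)/q$ differs by $O((\log2t)e^{-c\sqrt{\log z}})$ from
\[\int_z^\infty\frac{\psi(\xi)\,d\xi}{\xi\log\xi}=\int_0^\infty f(te^{-s})\Big\lfloor\frac s{\log z}\Big\rfloor\frac{ds}s\le\frac2{\log z}.\qedhere\]
\end{proof}

For odd free $q$ we have
\begin{equation}\label{odd}
\PP(V_q=2v-1)\le\frac t{q^{v+1}}e^{-t/q^v},\qquad\PP(Y_q^{[j]}=2v-1)\le\frac j{q^{v+1}}(1-q^{-v})^{j-1}.
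\end{equation}
So, for large $z$, Lemma \ref{tail} bounds the probability of an odd value at some $q>z$.

From now on $L$ is a large parameter, and
\[z=L^{1/100},\qquad Z=L^{3/4},\qquad\varepsilon=\frac{\log\log L}{\log L}.\]
For free $q\le z$, let $v(q)$ be least with $q^{v(q)}>Z$. Call a vector $(s_q)_{q\le z}$ \emph{high} if $s_q\ge2v(q)-1$ for free $q$ and $s_q=\bar H_q$ for rigid $q$. The \emph{distance} between two random vectors is the total variation distance between their laws.

\begin{lem}\label{poisson}
Let $L^{9/10}\le t\ll L$ and $j=t+O(L^{2/3})$. Then $(Y_q^{[j]})_{q\le z}$ and $(V_q)_{q\le z}$ are at distance $O(1/z)$, and each is high with probability $1-O(1/z)$.
\end{lem}

\begin{proof}
Each vector fails to be high with probability $\ll ze^{-ct/(Zz)}+(2/3)^j$. Say that a copy is marked at a free $q\le z$ if $v_q\ge v(q)$. These events are independent, each of probability at most $2/Z$. A high vector $(Y_q^{[j]})$ is determined by the marked copies.

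Replace $j$ by an independent Poisson variable of mean $t$. On average this adds or removes $O(L^{2/3})$ copies. So it changes the collection of marked copies with probability $O(L^{2/3}z/Z)$. With probability $1-O(tz^2/Z^2)$, no copy is marked twice.

For $i\ge2v(q)-1$, count the copies that are marked only at $q$ and have $Y_q=i$. These counts are independent Poisson variables. Their means differ from $t(T_q(i)-T_q(i+1))$ by $O(tz^2/Z^2)$ in total, and correcting the means moves the joint law by at most this amount. After the correction, the largest $i$ with a non-zero count has the law of $V_q$ on $i\ge2v(q)-1$. All these errors are $O(1/z)$.
\end{proof}

Under the hypotheses of Lemma \ref{poisson}, it follows from \eqref{odd} and Lemma \ref{tail} that
\begin{equation}\label{gamma}
\gamma_j=\prod_{q\le z}U_q(t,0)+O\Big(\frac1{\log L}\Big).
\end{equation}

\begin{prop}\label{const}
For $\ell\ge3$ we have $\gamma_\ell=\prod_qU_q(\ell,0)+O(1/\log\ell)$ and $(\log\log\ell)^{-3}\ll\gamma_\ell\le1$.
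\end{prop}

\begin{proof}
Since $\gamma_\ell>0$, we may take $\ell$ large. For the formula, use \eqref{gamma} with $L=t=j=\ell$, and complete the product by Lemma \ref{tail}. Put $z_1=\exp((\log\log\ell)^3)$. The same lemma shows that the product over $q>z_1$ is $\gg1$. By Lemma \ref{U}(i), the product over $q\le z_1$ is $\gg1/\log z_1$.
\end{proof}

In particular,
\begin{equation}\label{lower}
\gamma_t\gg(\log\log L)^{-3}\qquad(1\le t\ll L).
\end{equation}

\section{Estimates under GRH: Hooley's splitting}\label{s4}

We assume GRH from here on. We use the effective Chebotarev theorem \cite{LO,Ser} in the following form. Let $K/\Q$ be Galois, of degree $n$ and discriminant $D$, and let $\mathcal C$ be a union of conjugacy classes. The number of $p\le\xi$ with Frobenius in $\mathcal C$ is
\begin{equation}\label{cheb}
\frac{|\mathcal C|}n\Li(\xi)+O\Big(|\mathcal C|\,\xi^{1/2}\Big(\log\xi+\frac{\log|D|}n\Big)\Big).
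\end{equation}
Moreover $n^{-1}\log|D|\le\log n+\sum_{p\mid D}\log p$.

Let $8ah\mid M$, and let $M'$ be the product of the odd primes dividing $M$ but not $h$. The field $\Q(e^{2\pi i/M},a^{1/M'})$ has degree $M'\varphi(M)$ \cite{Ho,Pe}. The Frobenius class of $p$ determines $p\bmod M$. For each $q\mid(M,p-1)$ it also determines whether $a$ is a $q$-th power modulo $p$. We call this information the \emph{$M$-type} of $p$. By the value of the degree, a uniform element of the Galois group gives it the same law as in the unconditioned model. So for any set of $M$-types, of probability $\alpha$ in that model,
\begin{equation}\label{type}
\#\{p\le\xi\text{ with $M$-type in the set}\}=\alpha\Li(\xi)+O\big(M^2\xi^{1/2}\log M\xi\big).
\end{equation}

We also use the Brun--Titchmarsh inequality, and its consequence
\[\sum_{p\le\xi,\ p\equiv1\ (M)}\frac1p\ll\frac{\log\log3\xi}{\varphi(M)}\qquad(M\ge1,\ \xi\ge2).\]
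The next lemma is Hooley's argument \cite{Ho}, carried out in a progression.

\begin{lem}\label{hooley}
Let $M\ge1$ be a power of $q_0$, let $Q$ be large, and let $\xi\ge\max(Q,M^{10})$. The number of $p\le\xi$ with $p\equiv1\pmod M$ and $H_q(p)$ odd for some $q>Q$ is
\[\ll\frac\xi{M\log\xi}\Big(\frac1Q+\frac{\log(M\log\xi)}{\log\xi}\Big).\]
\end{lem}

\begin{proof}
Put $Q_1=\xi^{1/2}/(M\log^3\xi)$ and $Q_2=\xi^{1/2}M\log\xi$.

For $Q<q\le Q_1$, the prime $p$ splits completely in $\Q(e^{2\pi i/Mq},a^{1/q})$. By \eqref{cheb} there are $\ll\xi/(Mq^2\log\xi)+\xi^{1/2}\log\xi$ such primes. The sum over $q$ is acceptable.

For $Q_1<q\le Q_2$, Brun--Titchmarsh gives $\ll\xi/(Mq\log\xi)$ primes. In this range $\sum1/q\ll\log(M\log\xi)/\log\xi$.

For $q>Q_2$, the prime $p$ divides $\prod_{i\le\xi/Q_2}(a^i-1)$. This product has $O((\xi/Q_2)^2)$ prime factors.
\end{proof}

\begin{lem}\label{uniform}
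Let $s=(s_q)$ be any sequence of non-negative integers. Let $\alpha(s)$ be the probability, in the unconditioned model, that every $\max(s_q,Y_q)$ is even. Uniformly in $s$ and $\xi\ge2$,
\[\#\{p\le\xi:\ p\nmid a,\ \text{every }\max(s_q,H_q(p))\text{ is even}\}=\alpha(s)\Li(\xi)+O\Big(\frac{\xi\log\log3\xi}{\log^2\xi}\Big).\]
\end{lem}

\begin{proof}
Let $\xi$ be large and $Q=(\log\xi)/100$. Suppose that $s_q$ is odd for some $q>Q$. Then the primes counted are $1$ modulo $q$, and $\alpha(s)\le1/(q-1)$. So the count and the main term are both $O(\xi/\log^2\xi)$.

Otherwise, drop the conditions at $q>Q$. This changes $\alpha(s)$ by $O(1/Q)$, and the count by an acceptable amount by Lemma \ref{hooley}. Let $M=\prod_{q\le Q}q^{i_q}$, with $i_q$ least such that $q^{i_q}>Q^2$. Then $M\le Q^{3\pi(Q)}\le\xi^{1/20}$. The $M$-type of $p$ determines $(H_q(p))_{q\le Q}$, unless $p\equiv1\pmod{q^{i_q}}$ for some $q$. These exceptional types have probability $O(1/Q)$. Now apply \eqref{type}.
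\end{proof}

\section{The Selberg--Delange method and the heights of an almost prime}\label{s5}

Let $y$ be large and $L=\log\log y$. With $A$ as in Proposition \ref{rankin}, put $B=|a|+(4A/\delta)^2$. Let $\cP$ be the set of admissible primes above $B$. Let $\cM_j(X)$ be the set of $m\le X$ with $\Omega(m)=j$ and all prime factors in $\cP$. In this section
\begin{equation}\label{range}
1\le j\le AL,\qquad\log X=(1+O(1/L))\log y,
\end{equation}
and $m$ is a uniformly random element of $\cM_j(X)$.

Above $B$, admissibility is a congruence condition modulo $8h$. So $\zeta(s)^{-\delta\tau}\prod_{p\in\cP}(1-\tau p^{-s})^{-1}$ is a product of powers of non-principal Dirichlet $L$-functions and of an Euler product that converges absolutely for $\Re s>3/4$ and $|\tau|\le2A/\delta$. The Selberg--Delange method \cite[Theorems II.5.2 and II.6.3]{Te} gives, in the range \eqref{range},
\begin{equation}\label{SD}
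|\cM_j(X)|=\frac{\delta X}{\log y}\,\frac{(\delta L)^{j-1}}{(j-1)!}\,g\Big(\frac j{\delta L}\Big)\Big(1+O\Big(\frac1L\Big)\Big),
\end{equation}
where
\[g(\tau)=\frac1{\Gamma(1+\delta\tau)}\prod_p\Big(1-\frac1p\Big)^{\delta\tau}\Big(1-\frac{\mathbf 1_\cP(p)\tau}p\Big)^{-1}.\]
Here $g\asymp1$ on $[0,A/\delta]$. In particular $|\cM_j(X)|\ge Xe^{-O(L)}$.

\subsection{An inequality of Hardy--Ramanujan type}

Put $X_0=\exp((\log y)^{3/4})$. For $\cE\subset\cP$, define
\[\|\cE\|=\frac jL\sum_{p\in\cE,\ p\le X}\frac1p+\max_{X_0\le\xi\le X}\frac1\xi\sum_{p\in\cE,\ p\le\xi}\log p.\]
By Brun--Titchmarsh,
\begin{equation}\label{norm}
\|\{p\in\cP:\ p\equiv1\ (\mathrm{mod}\ M)\}\|\ll j/\varphi(M)\qquad(M\le X_0^{1/2}).
\end{equation}
Call $m$ \emph{regular} if $m>\sqrt X$ and $m$ has no repeated prime factor above $X_0$. The other $m$ have probability $O(\exp(-(\log y)^{2/3}))$. This is smaller than every error term below.

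\begin{lem}\label{HR}
Let $\cE_1,\dots,\cE_s,\cF\subset\cP$. Suppose that $\sum_{p\in\cF,\,p\le X}1/p\ge f\delta L$, where $0\le f\le1/2$. The probability that $m$ is regular and equals $p_1\cdots p_sm'$, with $p_i\in\cE_i$ and no prime factor of $m'$ in $\cF$, is
\[\ll_s e^{-fj}\,\|\cE_1\|\cdots\|\cE_s\|.\]
\end{lem}

\begin{proof}
Let $\Sigma_i$ be the sum of $1/n$ over the $n$ with $\Omega(n)=i$ that are made of primes $p\le X$ in $\cP\setminus\cF$. The reciprocal sum of these primes is at most some $L'=(1-f)\delta L+O(1)$ with $L'\ge\delta L/2$. So $\sum_i\Sigma_i\tau^i$ is majorized coefficientwise by $e^{\tau L'}E(\tau)$, where $E(\tau)=\prod_{p>B}e^{-\tau/p}(1-\tau/p)^{-1}$ has non-negative coefficients. For $j-s-1\le i\le j$ with $i\ge0$, this gives
\[\Sigma_i\le\frac{L'^{\,i}}{i!}E(i/L')\ll_s e^{-fj}\frac{(\delta L)^i}{i!}.\]

For regular $m$ we have $\sum_{p\mid m,\ p>X_0}\log p\ge\frac14\log X$. Insert this weight and sum over $p$ first. The terms with $p\mid m'$ contribute
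\[\ll\frac X{\log X}\,\Sigma_{j-s-1}\prod_{i}\sum_{p_i\in\cE_i,\ p_i\le X}\frac1{p_i}.\]
The terms with $p=p_l$ satisfy the same bound, with $\Sigma_{j-s}$ in place of $\Sigma_{j-s-1}$ and the maximum in $\|\cE_l\|$ in place of the sum over $p_l$. Divide by \eqref{SD}.
\end{proof}

\subsection{Comparison with the model}

\begin{prop}\label{compare}
\begin{enumerate}
\item[(i)] The probability that $H_q(m)$ is odd for some $q>z$ is $O(\varepsilon)$.
\item[(ii)] If $j\le L^{9/10}$, then $m$ is good with probability $\gamma_j+O(\varepsilon)$.
\item[(iii)] If $t\ge L^{9/10}$ and $j=t+O(L^{2/3})$, then $(H_q(m))_{q\le z}$ is at distance $O(1/z)$ from $(V_q)_{q\le z}$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $W=\exp(L^3)$.

(i) By Lemma \ref{HR}, some $q^2$ with $q>z$ divides $m$ with probability $\ll\sum_{q>z}(\log q)^2/q^2\ll\varepsilon$. Otherwise $H_q(m)=\max_{p\mid m}H_q(p)$ for all $q>z$. Next, each of the following sets of primes $p$ has $\|\cdot\|\ll\varepsilon$:
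\begin{itemize}
\item those $p\le W$ with $H_q(p)$ odd for some $q>z$;
\item those with $H_q(p)$ odd for some $q>L^2$;
\item those with $p\equiv1\pmod{q^v}$ for some $q\le L^2$ and $q^v>L^4$.
\end{itemize}
For the first two, use Lemma \ref{hooley} with $M=1$ and partial summation. Their reciprocal sums are $\ll(\log L)/z+\varepsilon$ and $\ll1/L+\varepsilon$. For the third, use \eqref{norm}. So we may assume that $m$ has no prime factor in these sets.

If now $H_q(m)=2v-1$ with $q>z$, then $q^v\le L^4$. Moreover $m$ has a prime factor in the first set below, and none in the second:
\begin{align*}
\cE&=\{p\in\cP:\ p>W,\ q^v\mid p-1,\ a\text{ is a $q$-th power modulo }p\},\\
\cF&=\{p\in\cP:\ p>W,\ q^v\mid p-1,\ a\text{ is not a $q$-th power modulo }p\}.
\end{align*}
By \eqref{type}, $\|\cE\|\ll j/q^{v+1}$. The set $\cF$ has density $\delta q^{-v}$, and \eqref{type} lets us take $f=1/(2q^v)$ in Lemma \ref{HR}. The probability is therefore $\ll jq^{-v-1}e^{-j/(2q^v)}$. By Lemma \ref{tail}, the sum over $q$ and $v$ is $O(1/\log L)$.

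\smallskip
(ii) and (iii). Write $m=m_0m_1$, where $m_0$ is made of the primes $\le W$. Cut $(W,\infty)$ into intervals of ratio $1+\eta$, with $\eta=e^{-L^2}$. Put two products of $j$ primes of $\cP$ in the same class if they have the same $m_0$ and the same number of prime factors in each interval.

Discard the classes with two prime factors in one interval, and those not contained in $(\sqrt X,X]$. They contain $O(\eta LX)$ elements of $\cM_j(X)$, which is negligible. Within each remaining class, the prime factors of $m_1$ are independent. Each is uniform among the primes of $\cP$ in its interval.

Let $M=\prod_{q\le z}q^{i_q}$, with $i_q$ least such that $q^{i_q}>L^3$. Then $M\le L^{4z}$. By \eqref{type}, the $M$-type of each of these primes is at distance $O(L^{-3})$ from that of an admissible copy. It determines the heights at $q\le z$, except with probability $O(z/L^3)$. Hence, in each class,
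\begin{equation}\label{box}
(H_q(m_1))_{q\le z}\text{ is at distance }O(1/L)\text{ from }\big(Y_q^{[j-\Omega(m_0)]}\big)_{q\le z}.
\end{equation}

It remains to control $m_0$. In the remaining classes we have $m_0\le W^j\le X^{1/L}$ and $\Omega(m_0)<j$. So \eqref{SD} shows that $p^\nu\mid m_0$ occurs there with probability $\ll(j/\delta Lp)^\nu$. Note that $j/\delta L\le\sqrt p/4$ for $p\in\cP$. Thus $\Omega(m_0)$ has mean $O(jL^{-1}\log L)$.

If $j\le L^{9/10}$, then $m_0=1$ with probability $1-O(1/z)$. Now (ii) follows from \eqref{box}, part (i), \eqref{odd} and Lemma \ref{tail}.

In case (iii), we have $\Omega(m_0)\le L^{1/2}$ with probability $1-O(1/z)$. Suppose that $q^{v(q)}\mid\lambda(m_0)$ for a free $q\le z$. Then $m_0$ is divisible by $q^{v(q)+1}$, or by a prime that is $1$ modulo $q^{v(q)}$. The total probability of this is $\ll z(Z^{-1/2}+Z^{-1}\log L)\ll1/z$. Outside this event, $H_q(m)=H_q(m_1)$ for all $q\le z$ as soon as the heights of $m_1$ form a high vector. So (iii) follows from \eqref{box} and Lemma \ref{poisson}.
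\end{proof}

\section{Splitting according to the small prime factors}\label{s6}

We adopt the hypotheses of Theorem \ref{main}, and put
\[\Lambda=\delta RL,\qquad b_j=\frac{\Lambda^{j-1}}{(j-1)!},\qquad S=\sum_{j=1}^kb_j,\]
with $b_j=0$ for $j\le0$. From now on $d$ has all its prime factors $\le B$, and $j$ stands for $k-\Omega(d)$. Let $\cD$ be the set of admissible $d$ with $1\le j\le AL$ and $\Omega(d)-\nu_{q_0}(d)\le AL$.

For $d\in\cD$, the number $X=x/d=yR^k/d$ satisfies \eqref{range}. Indeed $\log(X/y)$ is $O(L)$ if $R$ is prime, and $O(k)$ if $R$ is a square. Let $P(d)$ be the probability that $dm$ is good, for $m$ uniform in $\cM_j(X)$.

We discard the integers covered by Proposition \ref{rankin}. Of the others, only $L^{O(1)}$ have no prime factor above $B$. So \eqref{SD} gives
\begin{equation}\label{fund}
N_a(x,k)=\frac{\delta Ry}{\log y}\Big(1+O\Big(\frac1L\Big)\Big)\sum_{d\in\cD}b_j\,g\Big(\frac j{\delta L}\Big)\frac{R^{\Omega(d)}}dP(d)+O\Big(\frac y{\log^2y}\Big).
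\end{equation}

For every $d\in\cD$ we have
\begin{equation}\label{upper}
P(d)\ll\prod_{w\in\cW}\min\big(1,j/w^{\nu_w(d)}\big).
\end{equation}
Indeed, each $w\in\cW$ with $w^{\nu_w(d)-2}>\max(B,j)$ forces $m$ to have a prime factor that is $1$ modulo $w^{\nu_w(d)-2}$. Group these $w$ as in Section \ref{s2}, and apply Lemma \ref{HR} and \eqref{norm}. The moduli involved are at most $\exp(O((\log y)^{1/3}))$, so irregular $m$ may be ignored.

For the rest of this section let $k>L^{9/10}$. Let $\cD^*$ be the set of $d\in\cD$ with $|j-t|\le L^{2/3}$. Put
\[\Pi(d)=\gamma_t\prod_{q\le B}u_q(\nu_q(d)),\qquad\mu_w=\min\big(1,t/w^{\nu_w(d)}\big),\qquad\mu'=\prod_{w\in\cW\setminus\{q_0\}}\mu_w.\]
Put $\mu=\mu_{q_0}$ if $R$ is a square, and $\mu=1$ if $R$ is prime.

\begin{prop}\label{Pd}
For $d\in\cD^*$,
\[P(d)=\Pi(d)(1+O(\Delta))+O\big(\mu\min(\varepsilon^{1/2},\mu')\big).\]
\end{prop}

\begin{proof}
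By \eqref{upper} and Lemma \ref{U}, both $P(d)$ and $\Pi(d)$ are $O(\mu\mu')$. So it suffices to prove the formula with $O(\mu\varepsilon^{1/2})$ as the last term.

We have $H_q(d)=0$ for $q>B$. For $q\le B$, the height $H_q(d)$ is the maximum of $H_q(q^{\nu_q(d)})$ and a bounded quantity. That quantity has no effect on $H_q(dm)$ when the heights of $m$ form a high vector. So Proposition \ref{compare} and \eqref{gamma} give
\begin{equation}\label{abs}
P(d)=\prod_{q\le z}U_q\big(t,H_q(q^{\nu_q(d)})\big)+O(\varepsilon)=\Pi(d)+O(\varepsilon).
\end{equation}
This settles the case $\mu\ge\varepsilon^{1/2}$, and in particular the case of prime $R$.

Now let $R=w^2$ with $w=q_0$, and let $\mu<\varepsilon^{1/2}$. Write $H_w(d)=2v-1$ and $M=w^v$, so that $\mu\asymp t/M$ and $M\le w^k$. Let $\cE$ be the set of $p\in\cP$ with $p\equiv1\pmod M$. Let $\cE^+$ be the subset on which $H_w(p)$ is even. If $dm$ is good, then $m$ has a prime factor in $\cE^+$.

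By Lemma \ref{HR} and Brun--Titchmarsh, we may discard the following $m$:
\begin{itemize}
\item those with two prime factors in $\cE$, counted with multiplicity, of probability $O(\mu^2)$;
\item those with a prime factor $p\in\cE$ above $X^{1/L}$, of probability $\ll(\log L)/M\ll\mu\varepsilon$;
\item those with a prime factor $p\in\cE$ such that $q^{v(q)}\mid p-1$ for some free $q\le z$ other than $w$, of probability $\ll\mu z/Z$.
\end{itemize}
Each remaining $m$ with $dm$ good is uniquely $pm'$. Here $p\in\cE^+$ is not of the two kinds just excluded, and $m'\in\cM_{j-1}(X/p)$ has no prime factor in $\cE$. By \eqref{SD},
\[\frac{|\cM_{j-1}(X/p)|}{|\cM_j(X)|}=\frac t{\delta Lp}\big(1+O(L^{-1/5})\big).\]

Fix such a $p$. Let $P_p$ be the probability that a random $m'\in\cM_{j-1}(X/p)$ has no prime factor in $\cE$ and makes $dpm'$ good. Put $\Pi'=\Pi(d)/U_w(t,2v-1)$, which is $O(1)$. The heights of $p$ at $q\le z$, $q\ne w$, have no effect when those of $m'$ form a high vector. Arguing as for \eqref{abs} at these $q$, we get
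\[P_p\le\Pi'+O(\varepsilon).\]
The integer $m'$ has a prime factor in $\cE$ with probability $O(\mu)$. When it has none, $H_w(dpm')=H_w(p)$ is even. So Proposition \ref{compare}(i) gives
\[P_p=\Pi'+O(\varepsilon+\mu)\qquad\text{if $H_q(p)$ is even for all $q>z$.}\]

It remains to sum $1/p$. Put $X_1=\exp(k^2)$, so that $M^{10}\le X_1\le X^{1/L}$. By \eqref{type},
\[\sum_{p\in\cE^+,\ X_1<p\le X^{1/L}}\frac1p=\frac{\delta(1-\theta_w)}{\varphi(M)}\big(L+O(\log k)\big).\]
The primes with some $H_q(p)$ odd, $q>z$, contribute $O(L/(Mz))$ to this sum, by Lemma \ref{hooley}. So do the primes excluded in the third item, by Brun--Titchmarsh. The primes of $\cE$ up to $X_1$ have reciprocal sum $O((\log k)/M)$, and for them we use only the upper bound on $P_p$. Altogether,
\[P(d)=\Pi'\,\frac{(1-\theta_w)t}{\varphi(M)}(1+O(\Delta))+O\big(\mu(\varepsilon+\mu)\big).\]
Lemma \ref{U}(ii) completes the proof.
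\end{proof}

\section{Evaluation of the main term}\label{s7}

\subsection{A summation lemma}

A quantity is \emph{negligible} if it is $O(SL^{-D})$ for every fixed $D$.

\begin{lem}\label{sum}
Let $k>L^{9/10}$. For $q\le B$, let $f_q(\nu)\ge0$, with $f_q(0)=1$ and $f_q(\nu)=0$ when $q^\nu$ is inadmissible. Put $\kappa(\nu)=(R/q_0)^\nu f_{q_0}(\nu)$. Assume that
\begin{gather*}
f_q(\nu)q^{-\nu}\ll L\,(R+\tfrac12)^{-\nu}\qquad(q\ne q_0),\\
1\ll\kappa(\nu)\ll\kappa_\infty\ll L,\qquad\kappa(\nu)=\kappa_\infty\big(1+O(L2^{-\nu})\big).
\end{gather*}
Then
\[\sum_{d\in\cD^*}b_j\frac{R^{\Omega(d)}}d\prod_{q\le B}f_q(\nu_q(d))=S\,\Psi(f)\big(1+O(L^{-1/5})\big),\]
where
\[\Psi(f)=\Big(1-\frac rR\Big)\prod_{q\le B}\sum_{\nu\ge0}f_q(\nu)\Big(\frac rq\Big)^\nu\gg1,\]
extended by continuity to $r=R$. The same sum over $d\notin\cD^*$ is negligible.
\end{lem}

\begin{proof}
Write $d=q_0^\nu d'$ with $q_0\nmid d'$, and put
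\[\alpha_i=\sum_{\Omega(d')=i}\frac{R^i}{d'}\prod_{q\ne q_0}f_q(\nu_q(d')).\]
Then $\alpha_0=1$ and $\alpha_i\ll L^{O(1)}e^{-ci}$. The usual Poisson tail estimate gives
\begin{equation}\label{window}
\sum_{j\le k,\ |j-t|>L^{2/3}}b_j\ll Se^{-cL^{1/3}}.
\end{equation}
So the $d\notin\cD^*$ are negligible, and we may sum over all $d$.

Put $\rho=r/R=\min(1,k/\Lambda)$ and $K=(1-\rho)\sum_\nu\kappa(\nu)\rho^\nu$, with $K=\kappa_\infty$ if $\rho=1$. Then $K\gg1$, and we must compare
\[\sum_i\alpha_i\sum_\nu\kappa(\nu)b_{k-i-\nu}\qquad\text{with}\qquad S\Psi(f)=\sum_i\alpha_i\,S\rho^iK.\]
The terms with $i>I=(\log L)^2$ are negligible on both sides. Fix $i\le I$.

Suppose first that $\rho\le1-L^{-1/4}$. For $0\le n<k$ we have $b_{k-n}=b_k\rho^n\prod_{l\le n}(1-l/k)$. This is at most $b_k\rho^n$, and it equals $b_k\rho^n(1+O(L^{-1/5}))$ for $n\le L^{1/3}$. Larger $n$ are negligible, since $\rho^{L^{1/3}}\le\exp(-L^{1/12})$. Thus $b_k=(1-\rho)S(1+O(L^{-1/5}))$. Up to a negligible term, the sum over $\nu$ is therefore $S\rho^iK(1+O(L^{-1/5}))$.

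Suppose next that $\rho>1-L^{-1/4}$. We claim that $b_j\ll SL^{-1/4}$ for all $j\le k$. If $k\ge\Lambda$, then $S\gg e^\Lambda$ and $b_j\ll e^\Lambda/\sqrt\Lambda$. If $k<\Lambda$, then $b_j\le b_k$, and $b_{k-n}\gg b_k$ for $n\le L^{1/4}$. This proves the claim. Since $\kappa(\nu)=\kappa_\infty(1+O(1/L))$ for $\nu>I$, the sum over $\nu$ is $\kappa_\infty S(1+O(IL^{-1/4}))$. Likewise $\rho^iK=\kappa_\infty(1+O(IL^{-1/4}))$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Suppose first that $k\le L^{9/10}$. Then $t=k$ and $r\ll L^{-1/10}$. Since $b_{k-i}R^i\le b_kr^i$, the terms $d>1$ contribute $O(rb_k)$ to the sum in \eqref{fund}. Also $S/b_k$, $g(r)$ and $\Phi(r,t)$ are all $1+O(r)$, the last by \eqref{local}. Proposition \ref{compare}(ii) gives $P(1)=\gamma_k+O(\varepsilon)$, and the theorem follows from \eqref{lower}.

Now let $k>L^{9/10}$. Fix $\eta\in(0,1)$ such that $w^{2-\eta}\ge R+\frac12$ for all $w\in\cW\setminus\{q_0\}$. The last error term in Proposition \ref{Pd} is
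\[\ll\varepsilon^{\eta/2}\mu\,\mu'^{\,1-\eta}=\varepsilon^{\eta/2}\prod_{q\le B}\tilde u_q(\nu_q(d)).\]
Here $\tilde u_w(\nu)=\min(1,t/w^\nu)^{1-\eta}$ for $w\in\cW\setminus\{q_0\}$, and $\tilde u_{q_0}(\nu)=\min(1,t/q_0^\nu)$ if $R$ is a square. In all other cases $\tilde u_q(\nu)$ is the indicator that $q^\nu$ is admissible.

By Lemmas \ref{height} and \ref{U}, both $u$ and $\tilde u$ satisfy the hypotheses of Lemma \ref{sum}. We have $\kappa_\infty\asymp1$ if $R$ is prime, and $\kappa_\infty\asymp t$ if $R$ is a square.

Moreover $\Psi(\tilde u)\ll\Psi(u)$. Indeed $\tilde u_q\asymp u_q$ for $q\notin\cW\setminus\{q_0\}$. For $w\in\cW\setminus\{q_0\}$ we have $r/w^{2-\eta}\le R/(R+\frac12)$, and so
\[\sum_\nu\tilde u_w(\nu)\Big(\frac rw\Big)^\nu\ll\sum_{w^\nu\le t}\Big(\frac rw\Big)^\nu\ll\sum_\nu u_w(\nu)\Big(\frac rw\Big)^\nu.\]

By \eqref{upper}, $P(d)\ll L^{O(1)}\prod_q\tilde u_q(\nu_q(d))$ on $\cD$. So the $d\notin\cD^*$ are negligible in \eqref{fund}. On $\cD^*$ we have $g(j/\delta L)=g(r)(1+O(L^{-1/3}))$. By Proposition \ref{Pd} and Lemma \ref{sum}, the sum in \eqref{fund} is
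\[S\,g(r)\Psi(u)\big(\gamma_t(1+O(\Delta))+O(\varepsilon^{\eta/2})\big).\]
Applying \eqref{local} to the primes $q>B$ gives $g(r)\Psi(u)=\Phi(r,t)(1+O(t^{-1/4}))$. Finally, \eqref{lower} gives $\varepsilon^{\eta/2}\ll\gamma_t(\log L)^{-c}$. The last term of \eqref{fund} is absorbed, since $S\Psi(u)\gg1$.\qed

\section{Proofs of Theorems \ref{atmost} and \ref{fixed}}

In this section $L=\log\log x$.

\subsection{Proof of Theorem \ref{atmost}}

Let $k\le\delta L+L^{2/3}$. In Theorem \ref{main} we then have $\log y=\log x+O(L)$, $r\le3/2$ and $\Delta\ll(\log L)/L$. Also $S=b_k(1-r/R)^{-1}(1+O(1/L))$, and \eqref{local} applies to every $q$. Hence
\begin{equation}\label{SS}
N_a(x,k)=\delta\gamma_k\,G\Big(\frac k{\delta L}\Big)\frac x{\log x}\frac{(\delta L)^{k-1}}{(k-1)!}\Big(1+O\big((\log L)^{-c}\big)\Big).
\end{equation}
If $\ell\le L^{9/10}$, the term $k=\ell$ dominates the sum over $k\le\ell$, by \eqref{lower}. The theorem follows in this case.

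Let $\ell>L^{9/10}$ and $t=\min(\ell,\lceil\delta L\rceil)$. As in \eqref{window}, the terms $k<t-L^{2/3}$ may be ignored. Terms $k>\delta L+L^{2/3}$ occur only if $\ell>\delta L$, and the main term is then $\gg\gamma_tx(\log x)^{\delta-1}$. The standard bound for non-negative multiplicative functions \cite[Theorem III.3.5]{Te} gives
\[\sum_{n\le x,\ n\text{ admissible}}\tau^{\Omega(n)}\ll x(\log x)^{\delta\tau-1}\qquad(1\le\tau\le3/2).\]
Taking $\tau=1+L^{-1/3}$, we see that these terms total $O(x(\log x)^{\delta-1}e^{-cL^{1/3}})$.

For the remaining $k$, \eqref{gamma} gives $\gamma_k=\gamma_t+O(1/\log L)$, and $G(k/\delta L)=G(t/\delta L)+O(L^{-1/3})$. We sum \eqref{SS} and use \eqref{lower}.\qed

\subsection{Proof of Theorem \ref{fixed}}

It suffices to prove the same statement for $N_a(x,k)$ with $k$ fixed. Implied constants may now depend on $k$. We replace the prime factors by continuous variables, one at a time.

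Let $P^+(m)$ be the largest prime factor of $m$, with $P^+(1)=2$. Let $\rho_n(m)$ be the probability, in the unconditioned model, that every $\max(H_q(m),Y_q^{[n]})$ is even. Here $Y_q^{[0]}=0$, and we put $\rho_n(m)=0$ if $(m,a)>1$. Apply Lemma \ref{uniform} with $s_q=\max(H_q(m),Y_q^{[n]})$, and take expectations. Uniformly in $m$ and $\xi\ge P^+(m)$, we get
\begin{equation}\label{E}
E_m(\xi):=\sum_{P^+(m)\le p\le\xi}\rho_n(mp)-\rho_{n+1}(m)\int_{P^+(m)}^\xi\frac{d\xi'}{\log\xi'}\ll\frac{\xi\log\log3\xi}{\log^2\xi}.
\end{equation}

Define $J_0(X,\xi)=\mathbf 1_{X\ge1}$ and $J_n(X,\xi)=\int_\xi^\infty J_{n-1}(X/\xi',\xi')\,d\xi'/\log\xi'$. For $n\ge1$, this vanishes when $X\le\xi$. For $X>\xi$, induction and the substitution $\tau=\log X/\log\xi'-1$ give
\[\partial_XJ_n(X,\xi)=\frac1{\log X}K_n\Big(\frac{\log X}{\log\xi}\Big),\]
where
\[K_1=1,\qquad K_n(v)=\int_1^{\max(1,v-1)}K_{n-1}(\tau)\frac{d\tau}\tau.\]
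By induction again, $K_n(v)=Q_n(\log v)+O((\log2v)^{n-1}/v)$ for $v\ge1$. Here $Q_n$ is a polynomial of degree $n-1$, with leading coefficient $1/(n-1)!$.

It follows that, for $2\le\xi\le x$ and $x\xi^{-k-1}\le X\le x$, both $\partial_XJ_n(X,\xi)$ and $J_n(X,\xi)/X$ are
\begin{equation}\label{J}
\frac1{\log x}\Big(Q_n(L-\log\log\xi)+O\Big(L^{n-1}\frac{\log\xi}{\log x}\Big)\Big).
\end{equation}
Indeed, if $\xi\ge x^{1/(4k+4)}$, every term is $O(L^{n-1}/\log x)$. Otherwise $X\ge x^{3/4}$ and $\log X=\log x+O(\log\xi)$, and we insert the estimate for $K_n$.

Now put
\[\Theta_i=\sum_{\Omega(m)=i}\rho_{k-i}(m)\,J_{k-i}\big(x/m,P^+(m)\big).\]
Then $\Theta_k=N_a(x,k)$ and $\Theta_0=C_k(a)J_k(x,2)$. By \eqref{J}, $\Theta_0$ has the required form and leading coefficient. For $1\le i\le k$ and $n=k-i$,
\[\Theta_i-\Theta_{i-1}=\sum_{\Omega(m)=i-1}\int_{P^+(m)^-}^\infty J_n\Big(\frac x{m\xi},\xi\Big)\,dE_m(\xi).\]

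If $n=0$, this is the sum of $E_m(x/m)$ over $mP^+(m)\le x$. There $x/m\ge x^{1/k}$, so \eqref{E} gives $O(xL^k/\log^2x)$.

If $n\ge1$, we integrate by parts. The integrand vanishes for $\xi\ge x$. For $P^+(m)\le\xi\le x$, \eqref{J} gives
\begin{align*}
-\frac d{d\xi}J_n\Big(\frac x{m\xi},\xi\Big)&=\frac x{m\xi^2}(\partial_XJ_n)\Big(\frac x{m\xi},\xi\Big)+\frac1{\log\xi}J_{n-1}\Big(\frac x{m\xi^2},\xi\Big)\\
&=\frac x{m\xi^2\log x}\Big(\tilde Q(L,\xi)+O\Big(L^{n-1}\frac{\log\xi}{\log x}\Big)\Big),
\end{align*}
where
\[\tilde Q(L,\xi)=Q_n(L-\log\log\xi)+\frac{Q_{n-1}(L-\log\log\xi)}{\log\xi},\qquad Q_0=0.\]
For $n=1$, the term with $J_0$ goes into the error, because $(\log x/\log\xi)^2\ll x/(m\xi^2)$ whenever $m\xi^2\le x$.

Let $E(\xi)$ be the sum of $E_m(\xi)/m$ over the $m$ with $\Omega(m)=i-1$ and $P^+(m)\le\xi$. It does not depend on $x$. By \eqref{E} it is $O(\xi(\log\log3\xi)^i/\log^2\xi)$. Therefore
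\[\Theta_i-\Theta_{i-1}=\frac x{\log x}\int_2^xE(\xi)\,\tilde Q(L,\xi)\frac{d\xi}{\xi^2}+O\Big(\frac{xL^k}{\log^2x}\Big).\]
Extending the integral to infinity changes it by $O(L^{k-1}/\log x)$. The completed integral is a polynomial in $L$ of degree at most $n-1\le k-2$. Summing over $i$ proves the theorem.\qed

\end{document}
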